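\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Faithful hearts in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

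\begin{abstract}
Stanley and van Roosmalen asked when a bounded $t$-structure whose aisle is
closed under the Serre functor induces a derived equivalence. We show that it
does so in every saturated triangulated category, provided that the heart is
noetherian or artinian of homological dimension at most two. This bound is
sharp. By HRS-tilting we deduce that a smooth and proper $2$-Calabi--Yau
category is the derived category of the heart of each of its Bridgeland
stability conditions. The proofs study the objects which fail to be two-term
complexes.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The notion of a $t$-structure goes back to the theory of perverse sheaves
\cite{BBD}, and so does the problem of deciding whether a triangulated category
$\mcD$ is the derived category of a given heart $\A\subset\mcD$. A heart with
this property is called {\em faithful}. Beilinson's theorem on perverse sheaves
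\cite{Be} and the tilting theorem of Happel, Reiten and Smal\o\ \cite{HRS} are
the standard sources of faithful hearts.

Suppose that $\mcD$ has a Serre functor $\bbS$. Stanley and van Roosmalen
observed that a faithful heart satisfies
$\bbS\mcD^{\leq0}\subseteq\mcD^{\leq0}$. They asked for which categories, and
for which classes of $t$-structures, the converse holds
\cite[Question 1.1]{SvR}. It does not hold always, but they proved it for the
derived categories of finite dimensional hereditary algebras. It is also known
for $t$-structures generated by silting objects over algebras of finite global
dimension \cite{LVY,SvR}. For further work in the hereditary case see
\cite{Sun,HH}.

Bridgeland's stability conditions \cite{Br} produce hearts in continuous
families, and these usually have no projective or injective objects. On a K3
surface the basic examples are tilts of the category of coherent sheaves, and
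they are faithful by the tilting theorem; compare \cite{Hu}. Li, Pertusi and
Zhao \cite{LPZ} found a criterion which applies to Kuznetsov components. Besides
a bound on the dimension, it requires a discrete central charge, and it requires
every nonzero object of the heart to receive nonzero maps from stable objects of
arbitrarily small slope. Using results on moduli spaces, they verified this for
cubic fourfolds, Gushel--Mukai varieties and quartic double solids. Cubic
threefolds were added in \cite[Proposition 6.9]{LLPZ}.

In this paper we answer the question of Stanley and van Roosmalen for noetherian
and artinian hearts of homological dimension at most two in arbitrary smooth and
proper categories. We also answer it for all stability conditions on smooth and
proper $2$-Calabi--Yau categories. The central charge need not be discrete, and
nothing has to be known about moduli spaces.

Our arguments are related to Noohi's explicit form of HRS-tilting \cite{No}. There an
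object with cohomology in degrees $-1$ and $0$ is handled as a two-term complex
$[X^{-1}\to X^0]$, and a morphism as a `butterfly' diagram, so that no
projectives or injectives are needed. In a general triangulated category such
an object need not be a two-term complex over the heart. We regard this failure
as a functor of the two cohomology objects. In dimension two this functor
exchanges monomorphisms and epimorphisms, and it has finite dimensional values.
We shall see that, unless it vanishes, this is incompatible with the condition
on the Serre functor. Two-term complexes, as in \cite{No}, are then used to pass
from noetherian hearts to their tilts.

\medskip
\noindent{\bf Outline of the main results}
\medskip

We work over an arbitrary field $k$. Saturated categories are recalled in
\S\ref{SS:saturated}. They include the derived categories of smooth projective
varieties and their admissible subcategories. A heart $\A\subset\mcD$ has
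{\em homological dimension at most $d$} if $\Hom_{\mcD}(E,F[i])=0$ for all
$E,F\in\A$ and $i>d$. Our first result is the following (see Corollary
\ref{C:two}).

\begin{thm}\label{T:A}
Let $\A$ be the heart of a bounded $t$-structure on a saturated category $\mcD$.
Assume that $\A$ is noetherian or artinian, and of homological dimension at most
two. Then $\A$ is faithful if and only if
$\bbS\mcD^{\leq0}\subseteq\mcD^{\leq0}$.
\end{thm}

In homological dimension three the statement is false, already on
$\bbP^1\times\bbP^1$ (Proposition \ref{P:example}). There exactly one further
condition is needed: every object with cohomology in degrees $-1$ and $0$ must
be a two-term complex (Corollary \ref{C:three}).

The heart of a stability condition is in general neither noetherian nor
artinian. The next result is a special case of Theorem \ref{T:stab}.

\begin{thm}\label{T:B}
Let $\mcD$ be the perfect derived category of a smooth and proper DG algebra,
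with $\bbS\cong[2]$. Let $\B$ be the heart of any stability condition on $\mcD$
with the support property. Then the inclusion of $\B$ extends to a triangle
equivalence $\mcD^b(\B)\cong\mcD$.
\end{thm}

This applies at every point of every component of the stability manifold of a
(twisted) K3 or abelian surface, or of the Kuznetsov component of a cubic
fourfold. We do not know whether {\em every} bounded $t$-structure on such a
category has a faithful heart.

\tableofcontents

\section{A quick review of hearts and Serre functors}\label{S:review}

All triangulated categories are essentially small. Categories and functors are
$k$-linear, and $V^*$ is the dual of a vector space $V$. We write
$\Hom^i(X,Y)$ for $\Hom_{\mcD}(X,Y[i])$.

\subsection{Faithful hearts}\label{SS:hearts}

A {\em heart} will always be the heart $\A$ of a bounded $t$-structure
$(\mcD^{\leq0},\mcD^{\geq0})$. Its cohomology functors are denoted by $H^i$. For
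$E,F\in\A$ we have $\Hom^1(E,F)=\Ext^1_{\A}(E,F)$.

Let $n\geq1$. A class in $\Hom^n(E,F)$ is {\bf decomposable} if it is a
composite
$$E\to A_1[1]\to\cdots\to A_{n-1}[n-1]\to F[n],\qquad A_i\in\A.$$
Taking direct sums of the intermediate objects shows that the decomposable
classes form a subspace. This subspace is functorial in $E$ and $F$. The
{\bf defect} of $\A$ in degree $n$ is the bifunctor
$$G^n(E,F):=\Hom^n(E,F)/\{\text{decomposable classes}\}.$$
Thus $G^1=0$. We say that $\A$ is {\bf faithful} if $G^n=0$ for all $n\geq1$.

If $\mcD$ is algebraic, the inclusion of $\A$ extends to a triangle functor
$\mcD^b(\A)\to\mcD$ \cite{BBD,KV}. Any such functor is an equivalence if and
only if $\A$ is faithful; see \cite[3.1.16]{BBD} or \cite[\S3.1]{LPZ}. So our
definition agrees with the one in the introduction.

\subsection{Tilting}\label{SS:tilting}

The {\em tilt} of $\A$ at a torsion pair $(\mcT,\mcF)$ is the heart
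$$\B=\{X\in\mcD \mid H^{-1}X\in\mcF,\ H^0X\in\mcT,\ H^iX=0
\text{ for } i\neq-1,0\};$$
see \cite{HRS}. Conversely, let $\mathcal{U}$ be the aisle of a $t$-structure
with $\mcD^{\leq-1}\subseteq\mathcal{U}\subseteq\mcD^{\leq0}$. Then its heart is
the tilt of $\A$ at
$$\mcT=\A\cap\mathcal{U},\qquad \mcF=\{F\in\A\mid\Hom(\mathcal{U},F)=0\};$$
see \cite[Lemma 1.1.2]{Po}. The class $\mcF$ is closed under subobjects and
extensions. The torsion pair is {\em cotilting} if every object of $\A$ is a
quotient of an object of $\mcF$.

\subsection{Saturated categories}\label{SS:saturated}

Following \cite{BK}, we call $\mcD$ {\bf saturated} if:
\begin{itemize}
\item[$\blacktriangleright$] $\bigoplus_i\Hom^i(X,Y)$ is finite dimensional for
all $X$ and $Y$;
\item[$\blacktriangleright$] a covariant or contravariant cohomological functor
$h$ from $\mcD$ to vector spaces is representable as soon as
$\bigoplus_ih(X[i])$ is finite dimensional for all $X$.
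\end{itemize}
By \cite[Theorem 1.3]{BVdB}, applied to $\mcD$ and to $\mcD^{op}$, the second
condition follows from the first if $\mcD$ is idempotent complete and has a
strong generator. Hence the perfect derived category of a smooth and proper DG
algebra is saturated. A saturated category has a Serre functor, that is, a
triangle autoequivalence $\bbS$ with natural isomorphisms
$\Hom(X,Y)^*\cong\Hom(Y,\bbS X)$.

We say that $\A$ is {\bf Serre closed} if
$\bbS\mcD^{\leq0}\subseteq\mcD^{\leq0}$. Passing to orthogonals, we see that
this is equivalent to $\bbS^{-1}\mcD^{\geq0}\subseteq\mcD^{\geq0}$. Therefore
$\A\subset\mcD$ is Serre closed if and only if $\A^{op}\subset\mcD^{op}$ is.

\subsection{Injective envelopes}\label{SS:ind}

If $\A$ is noetherian, then $\Ind\A$ is a locally noetherian Grothendieck
category whose noetherian objects are those of $\A$ \cite[II.4]{Ga}. In
particular, $\A$ is closed under subobjects and quotients in $\Ind\A$. Every
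$E\in\A$ has an injective envelope $E\subseteq J$ in $\Ind\A$. The functor
$\Hom(-,J)$ is exact, and every nonzero subobject of $J$ has nonzero
intersection with $E$.

\section{Two-term complexes}\label{S:twoterm}

In this section $\A$ is a heart in an arbitrary triangulated category $\mcD$.

\subsection{Killing a class}

Let $\xi\in\Hom^n(E,F)$. We say that $p\colon E'\to E$ {\em kills} $\xi$ if
$\xi\circ p=0$, and that $j\colon F\to F'$ kills $\xi$ if $j[n]\circ\xi=0$. The
following lemma is standard.

\begin{lem}\label{L:kill}
Let $n\geq1$, and assume that $G^i=0$ for $1\leq i<n$. For $E,F\in\A$ and
$\xi\in\Hom^n(E,F)$ the following are equivalent:
\begin{itemize}
\item[i)] $\xi$ is decomposable;
\item[ii)] $\xi$ is killed by an epimorphism $E'\to E$ of $\A$;
\item[iii)] $\xi$ is killed by a monomorphism $F\to F'$ of $\A$.
\end{itemize}
\end{lem}

\begin{proof}
The class of a short exact sequence is killed by both of its maps. So (i)
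implies (ii) and (iii), and we may assume $n\geq2$. If $\xi$ is killed by an
epimorphism with kernel $K$, it factors as $E\to K[1]\to F[n]$. The second map
is the shift of a class of degree $n-1$, which is decomposable by hypothesis.
Thus (ii) implies (i). The argument for (iii) is dual.
\end{proof}

\subsection{The defect in degree two}

Let $X\in\mcD$ have cohomology in degrees $-1$ and $0$ only. Its truncation
triangle ends in a class $\xi_X\in\Hom^2(H^0X,H^{-1}X)$, and every class of
degree two between objects of $\A$ arises in this way. We say that $X$ is a
{\bf two-term complex}, and write $X=[X^{-1}\to X^0]$, if there is an exact
triangle
$$X^{-1}\to X^0\to X\to X^{-1}[1],\qquad X^{-1},X^0\in\A.$$

\begin{lem}\label{L:twoterm}
The object $X$ is a two-term complex if and only if $\xi_X$ is decomposable.
More precisely, every epimorphism $p\colon X^0\to H^0X$ which kills $\xi_X$
gives a presentation $X=[X^{-1}\to X^0]$ and an exact sequence
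$$0\to H^{-1}X\to X^{-1}\to\ker p\to0.$$
\end{lem}

\begin{proof}
If $X=[X^{-1}\to X^0]$, the composite $X^0\to X\to H^0X$ is an epimorphism which
kills $\xi_X$. Conversely, an epimorphism $p$ which kills $\xi_X$ lifts to a map
$X^0\to X$. Complete this map to an exact triangle $X^{-1}\to X^0\to X$. The
long exact cohomology sequence shows that $X^{-1}\in\A$, and it gives the stated
sequence. Now apply Lemma \ref{L:kill}.
\end{proof}

So $G^2=0$ if and only if all objects with cohomology in degrees $-1$ and $0$
have the form used in \cite{No}.

\subsection{Effect of tilting on the defect}

For $\mcD=\mcD^b(\A)$ the next result is the tilting theorem of \cite{HRS}, in
the form without injectives or projectives given in \cite[Theorem 7.6]{No}.
Two-term complexes give a short proof in any $\mcD$.

\begin{prop}\label{P:tilt}
Let $\B$ be the tilt of a faithful heart $\A$ at a cotilting torsion pair
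$(\mcT,\mcF)$. Then every object of $\B$ is a two-term complex with both terms
in $\mcF$, and $\B$ is faithful.
\end{prop}

\begin{proof}
Let $X\in\B$. Since the pair is cotilting, we can take $X^0\in\mcF$ in Lemma
\ref{L:twoterm}. The exact sequence in that lemma then gives $X^{-1}\in\mcF$.
Rotating the triangle, we obtain a short exact sequence in $\B$,
\begin{equation}\label{E:embed}
0\to X\to X^{-1}[1]\to X^0[1]\to0.
\end{equation}

Call a monomorphism $F\to F'$ of $\A$ {\em admissible} if $F$, $F'$ and $F'/F$
lie in $\mcF$. In that case $F[1]\to F'[1]$ is a monomorphism of $\B$. We claim:
\begin{itemize}
\item[$(*)$] If $F_1,F\in\mcF$ and $m\geq1$, every class in $\Hom^m(F_1,F)$ is
killed by an admissible monomorphism $F\to F'$.
\end{itemize}
For $m=1$, take the corresponding extension. For $m>1$, the class is killed by
an epimorphism onto $F_1$ whose source lies in $\mcF$. The kernel $K$ lies in
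$\mcF$, and our class factors through the shift of a class in
$\Hom^{m-1}(K,F)$. So $(*)$ follows by induction.

Now let $X,Y\in\B$ and $\xi\in\Hom^n(X,Y)$ with $n\geq1$. We show that $\xi$ is
killed by a monomorphism of $\B$. By (\ref{E:embed}), applied to $Y$, we may
assume that $Y=F[1]$ with $F\in\mcF$. The restriction of $\xi$ along $X^0\to X$
lies in $\Hom^{n+1}(X^0,F)$. By $(*)$ we may assume that it is zero. Then $\xi$
factors through $X\to X^{-1}[1]$, by means of a class in $\Hom^n(X^{-1},F)$. A
second use of $(*)$ kills this class, and with it $\xi$. Lemma \ref{L:kill},
applied to $\B$, now shows by induction on $n$ that $\B$ is faithful.
\end{proof}

\section{The defect in the top degree}\label{S:defect}

Throughout this section the Hom spaces of $\mcD$ are finite dimensional. We fix
a heart $\A$ and an integer $n\geq2$ such that:
\begin{itemize}
\item[$\blacktriangleright$] $G^i=0$ for $1\leq i<n$, and
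$\Hom^{n+1}(E,F)=0$ for all $E,F\in\A$.
\end{itemize}
For $n=2$ the first condition holds automatically. We write $G=G^n$ and set
$$\N:=\{E\in\A\mid G(E,F)=0\text{ for all }F\in\A\}.$$

\subsection{Exactness properties of $G$}

The functor $G(-,F)$ need not be exact in the middle, but the following is true.

\begin{lem}\label{L:G}
Let $0\to E_1\to E\to E_2\to0$ be exact in $\A$, and let $F\in\A$.
\begin{itemize}
\item[i)] The map $G(E_2,F)\to G(E,F)$ is injective, and the map
$G(E,F)\to G(E_1,F)$ is surjective.
\item[ii)] $\dim G(E,F)\geq\dim G(E_1,F)+\dim G(E_2,F)$.
\item[iii)] If $E_2\in\N$, then $G(E,F)\to G(E_1,F)$ is bijective.
\item[iv)] $\N$ is closed under subobjects, quotients and extensions.
\end{itemize}
\end{lem}

\begin{proof}
If the pull back to $E$ of a class on $E_2$ is killed by an epimorphism, then so
is the class itself. By Lemma \ref{L:kill}, this gives the injectivity in (i).
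The surjectivity follows from $\Hom^{n+1}(E_2,F)=0$. The two maps in (i) compose
to zero, whence (ii).

For (iii), let $\xi\in\Hom^n(E,F)$ have decomposable restriction to $E_1$. This
restriction is killed by a monomorphism $j\colon F\to F'$. Hence $j[n]\circ\xi$
is pulled back from a class in $\Hom^n(E_2,F')$. Since $E_2\in\N$, that class is
killed by a monomorphism $F'\to F''$. So $\xi$ is killed by the monomorphism
$F\to F''$, and is therefore decomposable. Finally, (iv) follows from (i) and
(iii).
\end{proof}

\subsection{From the defect to an exact functor}

By a {\bf finite exact functor} on $\A$ we mean an exact functor from $\A^{op}$
to finite dimensional $k$-vector spaces. Such functors are rare. For instance,
the coherent sheaves on a smooth projective curve admit no nonzero one.

\begin{prop}\label{P:exact}
Assume that $\A$ is noetherian and that $G\neq0$. Then there are an object
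$E\in\A$ and a finite exact functor $W$ on $\A$ such that $W(E)\neq0$ and no
nonzero subobject of $E$ lies in $\N$.
\end{prop}

\begin{proof}
Take an object $M\notin\N$, and a subobject $M_0\subset M$ which is maximal
subject to $M/M_0\notin\N$. Put $E=M/M_0$. Then $E\notin\N$, while $E/E'\in\N$
for every nonzero $E'\subseteq E$. Fix $F\in\A$ such that $g:=\dim G(E,F)$ is
positive. By Lemma \ref{L:G}(iii),
\begin{equation}\label{E:bij}
G(E,F)\xrightarrow{\ \sim\ }G(E',F)
\quad\text{for every monomorphism }E'\to E\text{ with }E'\neq0.
\end{equation}
In particular, no nonzero subobject of $E$ lies in $\N$.

Let $J$ be the injective envelope of $E$ in $\Ind\A$, and put $W=\Hom(-,J)$.
This functor is exact, and $W(E)\neq0$. We prove that it is finite by showing
that
\begin{equation}\label{E:bound}
\dim W(Y)\leq\dim G(Y,F)\quad\text{for all }Y\in\A.
\end{equation}

\smallskip\noindent{\bf Step 1.} {\em Every nonzero $u\colon E\to J$ is a
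monomorphism.} Otherwise $\im u\cong E/\ker u$ lies in $\N$. Then $E\cap\im u$
is a nonzero subobject of $E$ which lies in $\N$, a contradiction.

\smallskip\noindent{\bf Step 2.} {\em We have $\dim W(E')\leq g$ for all
$E'\subseteq E$.} Since $W(E)\to W(E')$ is surjective, it suffices to treat $E$.
Let $U\subseteq W(E)$ be a nonzero subspace with a finite basis
$u_1,\dots,u_r$. Each $u_i^{-1}(E)$ is an essential subobject of $E$, being the
preimage of an essential subobject. So $L=\bigcap_iu_i^{-1}(E)$ is nonzero, and
every $u\in U$ restricts to a map $u|_L\colon L\to E$. Fix a nonzero
$\xi\in G(E,F)$ and consider the linear map
$$U\to G(L,F),\qquad u\mapsto(u|_L)^*\xi.$$
It is injective by Step 1 and (\ref{E:bij}). Its target has dimension $g$, again
by (\ref{E:bij}). Hence $\dim U\leq g$.

\smallskip\noindent{\bf Step 3.} We prove (\ref{E:bound}) by induction on
$\dim G(Y,F)$. If $W(Y)=0$ there is nothing to show. Otherwise, choose a nonzero
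$u\colon Y\to J$, and put $Y_1=\ker u$ and $Y_2=u^{-1}(E)$. Then
$Y_2/Y_1\cong E\cap\im u$ is a nonzero subobject of $E$. By Lemma \ref{L:G}(ii)
and (\ref{E:bij}),
$$\dim G(Y,F)\ \geq\ \dim G(Y_1,F)+g+\dim G(Y/Y_2,F).$$
As $g>0$, the induction hypothesis applies to $Y_1$ and $Y/Y_2$. By the
exactness of $W$ and Step 2, the right hand side is at least $\dim W(Y)$.
\end{proof}

\section{Noetherian hearts}\label{S:noetherian}

From now on $\mcD$ is saturated, unless we say otherwise.

\subsection{The criterion}

\begin{thm}\label{T:main}
Let $\A\subset\mcD$ be a Serre closed heart which is noetherian or artinian, and
which has homological dimension at most $n$, where $n\geq2$. If $G^i=0$ for
$1\leq i<n$, then $\A$ is faithful.
\end{thm}

Together with Lemma \ref{L:necessary} below, the case $n=2$ gives Theorem
\ref{T:A}.

\begin{cor}\label{C:two}
A noetherian or artinian heart of homological dimension at most two in $\mcD$ is
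faithful if and only if it is Serre closed. If $\bbS\cong[2]$, then every
noetherian or artinian heart in $\mcD$ is faithful.
\end{cor}

For the last assertion, note that if $\bbS\cong[d]$ with $d\geq0$, then every
heart is Serre closed and has homological dimension at most $d$. By Lemmas
\ref{L:twoterm} and \ref{L:necessary}, the case $n=3$ reads as follows.

\begin{cor}\label{C:three}
A noetherian or artinian heart of homological dimension at most three in $\mcD$
is faithful if and only if it is Serre closed and every object with cohomology
in degrees $-1$ and $0$ is a two-term complex.
\end{cor}

\subsection{The role of the Serre functor}

The first lemma is due to Stanley and van Roosmalen \cite{SvR}. We include a
proof because we have not assumed that $\mcD$ is algebraic.

\begin{lem}\label{L:necessary}
A faithful heart is Serre closed.
\end{lem}

\begin{proof}
First, every map $H\to X$ with $H\in\A$ and $X\in\mcD^{\leq-1}$ becomes zero
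after composition with some epimorphism $H'\to H$. To see this, kill the
component in the top cohomology of $X$ by Lemma \ref{L:kill}, and use induction
on the number of nonzero cohomology objects of $X$.

It suffices to show that $\bbS E\in\mcD^{\leq0}$ for $0\neq E\in\A$. Let
$H=H^m(\bbS E)$ be the top nonzero cohomology. Apply the first paragraph to the
connecting map $H\to(\tau_{<m}\bbS E)[m+1]$. We obtain an epimorphism $H'\to H$
which lifts to a map $H'\to\bbS E[m]$. This map is nonzero. So
$\Hom^{-m}(E,H')\neq0$ by Serre duality, and therefore $m\leq0$.
\end{proof}

The second lemma is where representability enters. The object $\Gamma$ in it is
an Ext-projective object of the aisle, of the kind studied in \cite{SvR}.

\begin{lem}\label{L:represent}
Let $W$ be a finite exact functor on a heart $\A\subset\mcD$.
\begin{itemize}
\item[i)] If $\A$ is Serre closed, there is an object $\Gamma\in\A$ such that
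$\Hom(\Gamma,Y)\cong W(Y)^*$ and $\Hom^i(\Gamma,Y)=0$ for all $Y\in\A$ and
$i\neq0$.
\item[ii)] If $\bbS\mcD^{\leq0}\subseteq\mcD^{\leq-1}$, then $W=0$.
\end{itemize}
\end{lem}

\begin{proof}
The covariant functor $X\mapsto W(H^0X)^*$ is cohomological. It satisfies the
finiteness condition of \S\ref{SS:saturated}, because the $t$-structure is
bounded. So it is isomorphic to $\Hom(\Gamma,-)$ for some $\Gamma\in\mcD$, and
the two formulas in (i) hold. The functor vanishes on $\mcD^{\geq1}$, so
$\Gamma\in\mcD^{\leq0}$. It also vanishes on $\mcD^{\leq-1}$, so
$\bbS\Gamma\in\mcD^{\geq0}$ by Serre duality.

If $\A$ is Serre closed, then
$\Hom(X,\Gamma)\cong\Hom(\bbS X,\bbS\Gamma)=0$ for $X\in\mcD^{\leq-1}$. Hence
$\Gamma\in\A$. Under the hypothesis of (ii), the object $\bbS\Gamma$ lies in
$\mcD^{\leq-1}\cap\mcD^{\geq0}=0$, so $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Passing to $\mcD^{op}$ if necessary, we may assume that $\A$ is noetherian. We
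are in the situation of Section \ref{S:defect}, and we have to show that
$G^n=0$. Suppose not. Take $E$ and $W$ as in Proposition \ref{P:exact}, and then
$\Gamma\in\A$ as in Lemma \ref{L:represent}(i). The functor $\Hom^n(\Gamma,-)$
vanishes on $\A$, so $\Gamma\in\N$. Since $W(E)\neq0$, there is a nonzero map
$\Gamma\to E$. Its image is a nonzero subobject of $E$, and it lies in $\N$ by
Lemma \ref{L:G}(iv). This contradicts the choice of $E$.
\end{proof}

\section{Hearts of stability conditions}\label{S:stability}

\subsection{Statement of the result}

We use the notation of \cite{Br}. A stability condition $\sigma=(Z,\mcP)$ has
heart $\mcP((0,1])$ and aisle $\mcP(>0)$. We fix a surjection
$v\colon K(\mcD)\to\Lambda$ onto a lattice of finite rank, and we require $Z$ to
factor through $v$. We also require the {\em support property}: the ratio
$\|v(E)\|/|Z(E)|$ is bounded on nonzero semistable objects.

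\begin{thm}\label{T:stab}
Let $\sigma=(Z,\mcP)$ be a stability condition on a saturated category $\mcD$.
Assume that one of the following holds:
\begin{itemize}
\item[a)] the autoequivalence $\bbS[-2]$ fixes $\sigma$, and its action on
$K(\mcD)$ descends to an automorphism of $\Lambda$;
\item[b)] there are real numbers $1<a\leq b<2$ such that
$\bbS\mcP(\phi)\subseteq\mcP([\phi+a,\phi+b])$ for all $\phi$.
\end{itemize}
Then the heart of $\sigma$ is faithful. Moreover, it is the tilt of a faithful
noetherian heart at a cotilting torsion pair.
\end{thm}

If $\bbS\cong[2]$, then (a) holds for every $\sigma$. In view of
\S\ref{SS:hearts}, this gives Theorem \ref{T:B}. We first treat integral central
charges, and then reach the general case by tilting.

\subsection{Integral central charges}\label{SS:integral}

In this subsection $Z$ takes values in $\bbZ+i\bbZ$, and $\A=\mcP((0,1])$. Write
$Z=-\deg+\,i\rk$. The objects of $\A$ of rank zero are those of $\mcP(1)$. The
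nonzero ones have positive degree, so all of them have finite length.

The category $\A$ is noetherian \cite[Proposition 5.0.1]{AP}. Indeed, in a chain
$E_1\subseteq E_2\subseteq\cdots\subseteq E$ the rank is constant from some
$E_m$ on. The objects $E_j/E_m$ with $j\geq m$ then lie in the
Harder--Narasimhan piece of phase $1$ of $E/E_m$, which has finite length.

Call $Y\in\A$ {\em critical} if $\rk Y>0$ and all nonzero subobjects of $Y$ have
the same rank. A nonzero proper subobject of a critical object is critical of
smaller degree, and hence of smaller phase. So critical objects are stable. In
an infinite strictly descending chain of critical objects the degrees tend to
$-\infty$, and so the phases tend to $0$.

Every nonzero object of $\A$ contains a simple or a critical object: consider a
nonzero subobject of least rank. Since $\A$ is noetherian, every object
therefore has a finite filtration whose factors are simple or critical.

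The next proposition shows that the existence hypothesis of \cite{LPZ}, recalled
in the introduction, is automatic in our setting. It needs no bound on the
dimension.

\begin{prop}\label{P:maps}
Assume that $\bbS\mcP(>0)\subseteq\mcP(>1)$. For every nonzero $E\in\A$ and
every $\theta>0$, there is a nonzero map to $E$ from a stable object of $\A$ of
phase less than $\theta$.
\end{prop}

\begin{proof}
Let $J$ be the injective envelope of $E$ in $\Ind\A$, and put $W=\Hom(-,J)$.
This exact functor is nonzero, so it is not finite, by Lemma
\ref{L:represent}(ii). For a simple object $S$ we have $W(S)=\Hom(S,E)$. Hence
$W$ is finite dimensional on objects of finite length. It follows that $W(Y)$ is
infinite dimensional for some critical $Y$.

For every nonzero $Y'\subseteq Y$ the quotient $Y/Y'$ has finite length. So
$W(Y')$ is infinite dimensional, and $Y'$ is not simple. Thus $Y$ has an
infinite strictly descending chain of subobjects. Choose a member $Y'$ of phase
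less than $\theta$, and a nonzero map $u\colon Y'\to J$. Since
$E\cap\im u\neq0$, the restriction $u^{-1}(E)\to E$ is nonzero. Its source is
critical, and its phase is at most that of $Y'$.
\end{proof}

Now we also impose the condition
\begin{equation}\label{E:amplitude}
\bbS\mcP(\phi)\subseteq\mcP([\phi+1,\phi+2])\quad\text{for all }\phi.
\end{equation}
It implies the hypothesis of Proposition \ref{P:maps}. By Serre duality, it also
implies
\begin{equation}\label{E:vanish}
\Hom^2(\mcP(\phi),\mcP(\psi))=0\quad\text{whenever }\phi<\psi.
\end{equation}
The passage from nonzero maps to epimorphisms, under (\ref{E:vanish}), is due to
Li, Pertusi and Zhao \cite[\S3.1]{LPZ}. We give the short argument.

\begin{prop}\label{P:generate}
Assume (\ref{E:amplitude}), and let $0<\theta<1$. Then every $E\in\A$ is a
quotient of an object of $\mcP((0,\theta])$.
\end{prop}

\begin{proof}
Let $E_0\subseteq E$ be maximal among the subobjects which are such quotients.
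Choose an exact sequence $0\to K\to F_0\to E_0\to0$ with
$F_0\in\mcP((0,\theta])$. Suppose that $E_0\neq E$. By Proposition \ref{P:maps},
there is a nonzero map $f\colon Y\to E/E_0$, where $Y\in\A$ is stable and its
phase is smaller than $\theta$ and than all Harder--Narasimhan phases of $K$.
Then $\Hom^2(Y,K)=0$ by (\ref{E:vanish}). So the map
$$\Ext^1_{\A}(Y,F_0)\to\Ext^1_{\A}(Y,E_0)$$
is surjective. Consequently the pull back along $f$ of
$0\to E_0\to E\to E/E_0\to0$ is the push out of an extension
$0\to F_0\to F_1\to Y\to0$. We have $F_1\in\mcP((0,\theta])$, and the image of
the resulting map $F_1\to E$ strictly contains $E_0$. This is a contradiction.
\end{proof}

\begin{cor}\label{C:window}
Assume (\ref{E:amplitude}). Then $\A$ is faithful. Let $\mathcal{U}$ be the
aisle of a $t$-structure such that
$\mcP(>1)\subseteq\mathcal{U}\subseteq\mcP(>\theta)$ for some $0<\theta<1$. Then
its heart is the tilt of $\A$ at a cotilting torsion pair, and it is faithful.
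\end{cor}

\begin{proof}
The heart $\A$ is noetherian and Serre closed. By (\ref{E:vanish}) it has
homological dimension at most two. So it is faithful by Corollary \ref{C:two}.
By \S\ref{SS:tilting}, the heart of $\mathcal{U}$ is the tilt of $\A$ at a
torsion pair with $\mcF\supseteq\mcP((0,\theta])$. This pair is cotilting by
Proposition \ref{P:generate}, and Proposition \ref{P:tilt} applies.
\end{proof}

\subsection{Arbitrary central charges}

Let $d$ denote Bridgeland's distance on slicings. Thus $d(\mcP,\mcP')<\epsilon$
implies $\mcP'(\phi)\subseteq\mcP((\phi-\epsilon,\phi+\epsilon))$, and likewise
with the two slicings exchanged. We use two facts from \cite{Br}.
\begin{itemize}
\item[$\triangleright$] Given $\epsilon>0$, every
$Z'\in\Hom(\Lambda,\mathbb{C})$ close enough to $Z$ is the central charge of a
stability condition $(Z',\mcP')$ with $d(\mcP,\mcP')<\epsilon$. This is
\cite[Theorem 7.1]{Br}, combined with the support property.
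\item[$\triangleright$] Two stability conditions with the same central charge
are equal if their slicings are at distance less than $1$
\cite[Lemma 6.4]{Br}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:stab}]
We first find $\sigma'=(Z',\mcP')$ which satisfies (\ref{E:amplitude}), with
$d(\mcP,\mcP')<1/4$ and $Z'(\Lambda)\subseteq\mathbb{Q}+i\mathbb{Q}$.

In case (a), put $\iota=\bbS[-2]$. The $\iota$-invariant central charges form a
subspace of $\Hom(\Lambda,\mathbb{C})$ which is defined over $\mathbb{Q}$ and
contains $Z$. So we can choose $Z'$ both rational and invariant. Then $\sigma'$
and $\iota\sigma'$ have the same central charge, and both of their slicings are
within $1/4$ of $\mcP$. Hence they are equal, and
$\bbS\mcP'(\phi)=\mcP'(\phi+2)$.

In case (b), choose a rational $Z'$ with $d(\mcP,\mcP')<\epsilon$, where
$2\epsilon<\min\{a-1,\,2-b,\,1/2\}$. Then
$$\bbS\mcP'(\phi)\subseteq\mcP'((\phi+a-2\epsilon,\ \phi+b+2\epsilon)),$$
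which gives (\ref{E:amplitude}).

In both cases, put $\mcP''(\phi)=\mcP'(\phi-1/2)$ and $Z''=iNZ'$, where the
integer $N>0$ clears denominators. Then $(Z'',\mcP'')$ is a stability condition
with integral central charge, and it satisfies (\ref{E:amplitude}). Moreover,
$$\mcP''(>1)=\mcP'(>\tfrac12)\ \subseteq\ \mcP(>0)\ \subseteq\
\mcP'(>-\tfrac14)=\mcP''(>\tfrac14).$$
Now apply Corollary \ref{C:window} to $(Z'',\mcP'')$ and
$\mathcal{U}=\mcP(>0)$.
\end{proof}

\begin{rem}
Suppose that $\mcD$ is algebraic. Let $\B$ be the heart of $\sigma$, and let
$\A$ and $(\mcT,\mcF)$ be the noetherian heart and the torsion pair given by
Theorem \ref{T:stab}. Since $\mcD\cong\mcD^b(\A)$, the constructions of
\cite{No} apply. So $\B$ is the category of two-term complexes over $\A$ with
kernel in $\mcF$ and cokernel in $\mcT$, with butterflies as morphisms.
Furthermore, the abstract abelian category $\B$ determines $\mcD$. For the tilts
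of coherent sheaves on a K3 surface, this last statement is one half of the
comparison of derived and abelian equivalence in \cite{Hu}.
\end{rem}

\section{Sharpness of the hypotheses}\label{S:sharp}

\subsection{Dimension three}

The number two in Theorem \ref{T:A} cannot be increased.

\begin{prop}\label{P:example}
Let $C$ be a smooth projective curve. Then $\mcD^b(\coh(\bbP^1\times C))$ has a
noetherian Serre closed heart of homological dimension at most three which is
not faithful.
\end{prop}

\begin{proof}
For $E\in\mcD^b(\coh C)$ put
$$\alpha(E)=\mcO\boxtimes E[2],\qquad\beta(E)=\mcO(1)\boxtimes E.$$
These two functors are fully faithful. Their images form a semiorthogonal
decomposition, with no nonzero maps from the image of $\beta$ to the image of
$\alpha$. For $E,F\in\coh C$ we have
$$\Hom^i(\alpha E,\beta F)=H^0(\bbP^1,\mcO(1))\otimes\Ext^{i-2}_C(E,F),$$
which vanishes unless $i=2$ or $i=3$. Because it vanishes for $i\leq0$, the
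extensions of objects $\alpha E$ by objects $\beta F$, with $E,F\in\coh C$, form
a heart $\A$ \cite[Lemma 2.1]{CP}. Because it also vanishes for $i=1$, these
extensions split, and $\A\cong\coh C\times\coh C$. So $\A$ is noetherian, and
its homological dimension in $\mcD$ is at most three. Since $\Ext^2_C=0$, every
decomposable class of degree two is zero. But
$\Hom^2(\alpha\mcO_C,\beta\mcO_C)\neq0$, so $\A$ is not faithful.

The Serre functor is the tensor product with $\mcO(-2)\boxtimes\omega_C[2]$. On
$\bbP^1$ we have exact sequences
\begin{gather*}
0\to\mcO(-1)\to\mcO^{2}\to\mcO(1)\to0,\\
0\to\mcO(-2)\to\mcO^{3}\to\mcO(1)^{2}\to0.
\end{gather*}
For $E\in\coh C$ and $E'=E\otimes\omega_C$, they give exact triangles
\begin{gather*}
\beta(E')[1]\to\bbS\beta(E)\to\alpha(E')^2\to\beta(E')[2],\\
\beta(E')^2[3]\to\bbS\alpha(E)\to\alpha(E')^3[2]\to\beta(E')^2[4].
\end{gather*}
Hence $\bbS\A\subseteq\mcD^{\leq0}$, and $\A$ is Serre closed.
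\end{proof}

For $C=\bbP^1$, the ambient category is also the bounded derived category of the
tensor square of the Kronecker algebra. So the theorem of \cite{SvR} on
hereditary algebras does not extend to algebras of global dimension two. The
dimension that matters is that of the heart.

\subsection{Remark: saturation}

The mere existence of a Serre functor is not enough for Theorem \ref{T:A}. Let
$X$ be a K3 surface, and let $\mcD$ be the triangulated subcategory of
$\mcD^b(\coh X)$ generated by $\mcO_X$. Its Serre functor is $[2]$. The direct
sums of copies of $\mcO_X$ form a semisimple heart in $\mcD$. This heart is not
faithful, because $H^2(X,\mcO_X)\neq0$. Proposition \ref{P:exact} still produces
a finite exact functor, but there is no object $\Gamma$ in $\mcD$ as in Lemma
\ref{L:represent}.

\end{document}
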